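\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sH}{\mathcal H}
\newcommand{\sF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\title[Galois covers, flatness and the simple cases]{Galois covers with arbitrary group: building data, flatness and the simple cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
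\maketitle

\begin{abstract}
We extend the structure theorem of Catanese and Perroni for dihedral covers to all finite groups, and we remove its flatness assumption. First we describe every normal $G$-cover of a smooth variety by one reflexive sheaf and finitely many forms on it. Then we prove that a cover which is smooth in codimension $r+2$, where $r\le\log_2|G|$ is the largest rank of a reflection group contained in $G$, is automatically flat, and we give its local equations. For the dihedral group $D_n$ codimension $4$ suffices, whatever $n$ is. The first bound is optimal for symmetric groups, the second when $3$ divides $n$. As an application we determine the smooth $D_n$-covers of $\PP^d$ for $d\ge3$, apart from two exceptional pairs $(d,n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The description of a variety $X$ as a finite cover of a smooth variety $Y$ is most useful when it comes with equations. For normal Galois covers $\pi\colon X\to Y$ with abelian group these are supplied by Pardini \cite{Par}, in terms of line bundles and divisors on $Y$. Such covers are always flat, because the eigensheaves of $\pi_*\Oh_X$ have rank one \cite{Rob}.

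For non-abelian groups flatness can fail, and it is usually assumed. After work of Miranda \cite{Mir} and Tokunaga \cite{Tok}, Catanese and Perroni proved a structure theorem for the dihedral group $D_n$ of order $2n$ \cite[Theorem 5.6]{CP}. Their building data include divisorial sheaves $\sF_1,\dots,\sF_{\lfloor n/2\rfloor}$ on a double cover $q\colon Z\to Y$, all required to be flat over $Y$. Mohajer \cite{Moh} extended the method to metabelian groups, and Tonini \cite{Ton} described flat covers with arbitrary group by monoidal functors. As the general data are hard to handle, Catanese and Perroni singled out the simple dihedral covers, given by
\begin{equation}\label{sde}
uv=F,\qquad u^n+v^n=2a,
\end{equation}
where $F$ and $a$ are sections of the second and $n$-th powers of a line bundle.

Here we treat all finite groups and do not assume flatness. The first step, in Section 2, is elementary: normal $G$-covers are equivalent to building data on $Y$ consisting of one reflexive sheaf and some forms on it (Theorem \ref{data}). For $D_n$ these are a sheaf of rank two and two binary forms, subject to one identity and a minimality condition.

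Our main result says when flatness holds and what the equations then are. Let $r(G)$ be the largest rank of a complex reflection group isomorphic to a subgroup of $G$. We prove in Theorem \ref{main} that \emph{if $X$ is normal and is smooth in codimension $r(G)+2$, then $\pi$ is flat, every inertia group is a reflection group, and near each point $X$ is given by equations
\begin{equation}\label{sge}
f_1(v)=a_1,\quad\dots,\quad f_s(v)=a_s,
\end{equation}
where the $f_i$ are the basic invariants of the inertia group and the $a_i$ are local functions on $Y$.} The content of the theorem is at the singular points of $X$, about which only normality is assumed. \emph{For $D_n$, smoothness in codimension $4$ suffices for every $n$} (Theorem \ref{dihedral}). In this range the flatness of the sheaves $\sF_i$ is therefore a conclusion, and not a hypothesis.

The closest local results that we know concern Galois extensions of regular local rings which are assumed factorial, or whose group is assumed to be generated by pseudo-reflections \cite{Avr,Gri,AB}. Neither property is available to us beforehand. The closest global result is the theorem of Lazarsfeld and Fujita that a smooth triple cover of $\PP^d$, $d\ge4$, embeds in a line bundle \cite{Laz,Fuj}.

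The idea of the proof is to restrict $\pi_*\Oh_X$ to the deepest stratum of the branch locus near a singular point. A connectedness argument in the spirit of Gaffney and Lazarsfeld \cite{GL} shows that the cover is totally ramified there. It follows that the restriction is an iterated extension of torsion line bundles. If the stratum has dimension at least three, this forces $\pi_*\Oh_X$ to be free, by a criterion proved in Section 4. The criterion rests on Auslander's rigidity of Tor \cite{Aus}, used as by Jothilingam \cite{Jo}, and we apply it to a big Cohen--Macaulay algebra. Big Cohen--Macaulay modules and algebras were used for related problems in \cite{EG,BdJ}.

In Section 6 we show that, \emph{for $d,n\ge3$ and $(d,n)\ne(3,3),(3,6)$, every smooth connected $D_n$-cover of $\PP^d$ is given by \eqref{sde}, or is the fibre product of such a cover with group $D_{n/2}$ and a double cover.} The case $d=3$ needs a separate argument, based on Bogomolov's inequality.

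Finally, Section 7 shows that the two exceptions are necessary, that the bound $r(G)+2$ is optimal for the symmetric groups $\mathfrak S_k$, $k\ge3$, and that the bound $4$ is optimal, even for flatness, when $3$ divides $n$. We do not settle whether $4$ can be lowered to $3$ for the other values of $n$.

\section{Building data for Galois covers}

We work over $\CC$. The base $Y$ is a smooth irreducible variety, or more generally a regular integral excellent $\CC$-scheme. Points need not be closed. We write $D_n=\langle\sigma,\tau\mid\sigma^n=\tau^2=(\sigma\tau)^2=1\rangle$, and $\zeta$ is a primitive $n$-th root of $1$.

\begin{defin}
A {\bf $G$-cover} of $Y$ is a finite morphism $\pi\colon X\to Y=X/G$, where $X$ is normal and the generic fibre is a $G$-torsor. We require neither that $\pi$ be flat nor that $X$ be connected.
\end{defin}

Let $K$ be the function field of $Y$. Fix a faithful representation $V$ of $G$ and homogeneous generators $f_1,\dots,f_k$ of $\CC[V]^G$, of degrees $d_1,\dots,d_k$.

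\begin{defin}\label{bd}
A {\bf building datum} consists of a reflexive sheaf $E$ on $Y$ and homogeneous polynomial functions $t_i\colon E_K\to K$ of degrees $d_i$, regular on local sections of $E$, such that:
\begin{itemize}
\item[(a)] there is an isomorphism $\phi\colon E_K\ot\overline K\to V\ot\overline K$ with $t_i=f_i\circ\phi$ for all $i$;
\item[(b)] if $y\in Y$ has codimension one and $e\in E_y$ satisfies $t_i(e)\in\mm_y^{d_i}$ for all $i$, then $e\in\mm_yE_y$.
\end{itemize}
\end{defin}

\begin{theo}\label{data}
The assignment $E=(\pi_*\Oh_X\ot V)^G$, $t_i=f_i|_E$, is an equivalence between $G$-covers of $Y$ and building data, with isomorphisms as morphisms. The cover is the normalization of $Y$ in the $K$-scheme of isomorphisms $\phi$ as in {\rm(a)}.
\end{theo}

\begin{proof}
A linear automorphism $h$ of $V\ot\overline K$ fixing all $f_i$ preserves every $G$-orbit. Hence the subspaces $\ker(h-g)$, $g\in G$, cover the space, and $h\in G$. By Galois descent, pairs $(E_K,t)$ satisfying (a) are thus equivalent to $G$-torsors $\spec L\to\spec K$, via $E_K=(L\ot V)^G$. By normalization, these torsors are equivalent to $G$-covers.

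It remains to see that (b) characterizes the reflexive subsheaf $E'=(\pi_*\Oh_X\ot V)^G$ of $E_K$. Since $\CC[V]$ is integral over $\CC[V]^G$, the coordinates of $e\in E_K\subset L\ot V$ are integral over $\Oh_{Y,y}$ if and only if all $t_i(e)$ lie in $\Oh_{Y,y}$. Thus
\[
E'_y=\{e\in E_K\mid t_i(e)\in\Oh_{Y,y}\text{ for all }i\}.
\]
So $E\subset E'$, and (b) says that $E'_y\cap\mm_y^{-1}E_y=E_y$. As $E'_y/E_y$ has finite length, this means $E_y=E'_y$. Reflexive subsheaves of $E_K$ which agree in codimension one are equal.
\end{proof}

For binary forms $F,a$ in variables $\xi,\eta$, with $F$ quadratic, put $\delta=F_{\xi\eta}^2-F_{\xi\xi}F_{\eta\eta}$ and $J=F_\xi a_\eta-F_\eta a_\xi$.

\begin{cor}\label{datadn}
For $n\ge2$, the $D_n$-covers of $Y$ are equivalent to the triples $(E,F,a)$, where $E$ is reflexive of rank two and $F,a\colon E\to\Oh_Y$ are forms of degrees $2$ and $n$ satisfying {\rm(b)} and, in any basis of $E_K$,
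\begin{equation}\label{cheb}
J^2=n^2\delta\,(a^2-F^n)\ne0 .
\end{equation}
\end{cor}

\begin{proof}
Take the standard representation, with invariants $uv$ and $(u^n+v^n)/2$. Condition \eqref{cheb} does not depend on the basis, and these two forms satisfy it. Conversely, \eqref{cheb} gives $\delta\ne0$, so over $\overline K$ we can choose coordinates with $F=uv$. With $\theta=u\partial_u-v\partial_v$ we then have $(\theta a)^2=n^2(a^2-F^n)\neq0$. Applying $\theta$ gives $\theta^2a=n^2a$, that is, $2a=\alpha u^n+\beta v^n$. Substituting back gives $\alpha\beta=1$, and after rescaling $u,v$ we obtain (a).
\end{proof}

\begin{rem}
{\bf 1.} The sheaves $(\pi_*\Oh_X\ot V)^G$ appear in \cite{Ton} and \cite{WY}. In Corollary \ref{datadn}, $E$ is the sheaf $q_*\sF_1$ of \cite{CP}. A related description of $n$-torsion classes of primitive quadratic forms by forms of degree $n$ is due to Landesman \cite{Lan}.

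{\bf 2.} For even $n$, \eqref{cheb} includes a condition which the data of \cite{CP} do not record: the involution of $Z$ must lift to an involution. For instance the curve $w^4=t^2(t-1)(t+1)^3$, over the line with coordinate $t^2$, yields such data for $n=4$, but its Galois group is the quaternion group.
\end{rem}

\section{Simple points of a Galois cover}

We recall some facts from \cite{LT}. A reflection group is a finite group $H\subset \mathrm{GL}(V)$ generated by pseudo-reflections. By the Chevalley--Shephard--Todd theorem this is equivalent to the smoothness of $V/H$. Then $\CC[V]$ is free of rank $|H|$ over $\CC[V]^H=\CC[f_1,\dots,f_s]$, where $s=\dim V$. If $V^H=0$, we call $s$ the rank, and $|H|=\prod\deg f_i\ge2^s$. Hence $r(G)\le\log_2|G|$. Moreover $V=\bigoplus V_i$ and $H=\prod H_i$, where $H_i$ acts as an irreducible reflection group on $V_i$ and trivially on the other summands. Every pseudo-reflection lies in one of the $H_i$.

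Let $\pi\colon X\to Y$ be a $G$-cover. The inertia group $G_x$ of $x\in X$ consists of the elements which fix $x$ and act trivially on $\kappa(x)$. We define a complex representation $V_x$ of $G_x$ by
\[
V_x^*\ot_\CC\kappa(x)\cong\Omega_{X/Y}\ot\kappa(x)=\mm_x/(\mm_x^2+\mm_{\pi(x)}\Oh_{X,x}).
\]
The pair $(G_x,V_x)$ is unchanged by base change on $Y$. The strict henselizations at $x$ and $\pi(x)$ form a $G_x$-cover. If $N\subset G$ is normal, the inertia group of the image of $x$ in $X/N$ is the image of $G_x$.

\begin{defin}
The cover $\pi$ is {\bf simple} at $x$ if $G_x$ acts on $V_x$ as a reflection group.
\end{defin}

The next lemma, applied to strict henselizations, shows that near a simple point $\pi$ is flat and is given, \'etale locally, by \eqref{sge}.

\begin{lemma}\label{eq}
Let $\spec C\to\spec A$ be an $H$-cover with $C$ local, whose closed point $x$ has inertia group $H$. Then $V=V_x$ is faithful and $V^H=0$. If the cover is simple at $x$, there is an equivariant isomorphism
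\[
C\cong(A\ot\CC[V])/(f_1-a_1,\dots,f_s-a_s),\qquad a_i\in\mm_A .
\]
\end{lemma}

\begin{proof}
Taking invariants is exact. Hence $A$ and $C$ have the same residue field, and $\mm_C^H=\mm_A$ gives $V^H=0$. Lift $V^*$ equivariantly to $\mm_C$. By Nakayama's lemma $A\ot\CC[V]\to C$ is surjective, so $V$ is faithful. In the simple case let $a_i\in\mm_A$ be the image of $f_i$. The displayed algebra is free of rank $|H|$ over $A$ and surjects onto $C$, which has the same rank.
\end{proof}

\begin{lemma}\label{basic}
The cover $\pi$ is simple at every regular point of $X$. If $\pi$ is simple at $x$, the following hold.
\begin{itemize}
\item[(i)] The components through $x$ of the fixed locus of $G_x$ have codimension at most $\dim V_x$.
\item[(ii)] The non-trivial inertia groups of prime divisors through $x$ are exactly the non-trivial pointwise stabilizers of hyperplanes of $V_x$.
\item[(iii)] If $N\subset G$ is normal and $N\cap G_x$ is generated by pseudo-reflections of $V_x$, then $X/N\to Y$ is simple at the image of $x$.
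\end{itemize}
\end{lemma}

\begin{proof}
At a regular point the action on the completed local ring can be linearized, and the invariant ring is regular. So $G_x$ is a reflection group on $\mm_x/\mm_x^2$, hence on $V_x$.

For the rest we pass to strict henselizations, so that $X\subset Y\times V_x$ is defined by $f_i=a_i$. The fixed locus of $G_x$ is the preimage of $0\in V_x$, which gives (i).

Let $\xi$ be a point of codimension one with $G_\xi\ne1$. The space $\Omega_{X/Y}\ot\kappa(\xi)$ has dimension at most one, and it is the quotient of $V_x^*\ot\kappa(\xi)$ by the $G_\xi$-invariant vectors $df_i(\xi)$. So $G_\xi$ fixes a hyperplane of $V_x$ pointwise. As $\xi$ maps into that hyperplane, $G_\xi$ is its full stabilizer. Conversely, the preimage of a reflecting hyperplane is a proper subset defined by one equation, so it contains a divisor. This proves (ii).

In (iii), $X/N\to Y$ is locally a base change of $V_x/(N\cap G_x)\to V_x/G_x$. This cover is simple, since its source and target are smooth.
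\end{proof}

\section{Vector bundles on the punctured spectrum}

In this section $A=k[[y_1,\dots,y_d]]$ for a field $k$, with maximal ideal $\mm$ and punctured spectrum $Y^\circ$. The module $M$ is not assumed to be finitely generated. We first check that Auslander's proof of rigidity \cite{Aus} applies to it.

\begin{lemma}\label{rigid}
Let $P$ be a finitely generated $A$-module and $M$ an $\mm$-adically complete one. If $\Tor_1^A(P,M)=0$, then $\Tor_i^A(P,M)=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Let $A'=k[[z_1,\dots,z_d]]$ be a second copy of $A$, and view $P$ as an $A'$-module. The module $M'=M[[z]]$ is flat over $A'$, being the completion of the free module $M\ot_kA'$. It is also the $(y,z)$-adic completion of $M[z]$. Hence $M'=M[[x]]$ with $x_i=z_i-y_i$, and $x_1,\dots,x_d$ is a regular sequence on $M'$ with quotient $M$.

Put $\Pi=P\ot_{A'}M'$, and let $H_{i,j}=H_i(x_1,\dots,x_j;\Pi)$ be Koszul homology. Tensoring a free resolution of $P$ with the Koszul complex of $M'$ gives $\Tor_i^A(P,M)=H_{i,d}$. There are exact sequences
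\[
0\to H_{i,j-1}/x_jH_{i,j-1}\to H_{i,j}\to\ker(x_j\mid H_{i-1,j-1})\to0 .
\]
Derived $(y,z)$-complete modules include the complete ones, are closed under kernels and cokernels, and satisfy Nakayama's lemma \cite[Tag 091N]{St}. So all $H_{i,j}$ are derived complete, and $H_{1,j}=0$ implies $H_{1,j-1}=0$. Thus $H_{1,j}=0$ for all $j$. Induction on $j$ now gives $H_{i,j}=0$ for all $i\ge1$.
\end{proof}

\begin{prop}\label{free}
Let $N$ be a finitely generated reflexive $A$-module which is locally free on $Y^\circ$. Let $M$ be an $\mm$-adically complete module with $H^i_\mm(M)=0$ for $i\le2$ and $H^3_\mm(M)\ne0$. If $H^1(Y^\circ,\widetilde N\ot\widetilde M)=0$, then $N$ is free.
\end{prop}

\begin{proof}
Dualizing a free resolution of $N^*$ gives a complex
\[
0\to N\to F^0\to F^1\to F^2\to P\to0,
\]
with $P$ defined as the cokernel. It is exact except possibly at $F^1$, and it is locally split exact on $Y^\circ$. There it remains exact after tensoring with $\widetilde M$. Since $H^0(Y^\circ,\widetilde M)=M$, the vanishing of $H^1$ shows that
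\[
F^0\ot M\to F^1\ot M\to F^2\ot M
\]
is exact. Let $Q=\ker(F^1\to F^2)$. Then $Q\ot M$ surjects onto the kernel of $F^1\ot M\to F^2\ot M$, that is, $\Tor_1(P,M)=0$. By Lemma \ref{rigid}, all higher $\Tor_i(P,M)$ vanish. In particular $Q\ot M$ injects into $F^1\ot M$, and so $\coker(F^0\to Q)\ot M=0$. As $M\ne\mm M$, the map $F^0\to Q$ is surjective. Hence $N$ is a third syzygy of $P$, and it suffices to show that $P$ has projective dimension $p\le3$.

Suppose $p\ge4$, and let $L_\bullet$ be the minimal resolution of $P$. The complex $L_\bullet\ot M$ is acyclic, so it breaks into exact sequences
\[
0\to Z_j\to L_{j-1}\ot M\to Z_{j-1}\to0\quad(1\le j\le p),\qquad Z_p=L_p\ot M .
\]
They give $H^2_\mm(Z_{p-1})\cong H^1_\mm(Z_{p-2})\cong H^0_\mm(Z_{p-3})=0$. Therefore $L_p\ot H^3_\mm(M)\to L_{p-1}\ot H^3_\mm(M)$ is injective. This is impossible: its matrix has entries in $\mm$, and the non-zero $\mm$-power torsion module $H^3_\mm(M)$ has a non-zero element killed by $\mm$.
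\end{proof}

\section{Structure of covers which are smooth in low codimension}

\subsection{Arbitrary groups}

\begin{theo}[Structure of $G$-covers]\label{main}
Let $Y$ be a smooth variety and $\pi\colon X\to Y$ a $G$-cover. Assume that at every point of codimension at most $r(G)+2$ the variety $X$ is smooth, or more generally $\pi$ is simple. Then $\pi$ is simple at every point. In particular $\pi$ is flat, and $X$ is a local complete intersection, given \'etale locally by \eqref{sge}.
\end{theo}

Before giving the proof we study the following \emph{local situation}. Let $A=k[[y_1,\dots,y_d]]$, with $k\supset\CC$ algebraically closed, and let $X=\spec C\to Y=\spec A$ be a $G$-cover with $C$ local. Then $C$ is a domain and the closed point has inertia group $G$. A superscript $\circ$ denotes removal of the closed point.

\begin{lemma}\label{fixed}
In the local situation, let $S\subset X$ be irreducible and closed, of dimension at least $2$, and assume that all points of $S^\circ$ have the same inertia group $H$. Then $H=G$, and every prime divisor of $X$ meets $S^\circ$.
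\end{lemma}

\begin{proof}
Let $\Sigma=\pi(S)=\spec T$, with $T$ a domain. As $k$ is algebraically closed, $C\widehat\ot_kT$ is a complete local domain \cite[7.5.7]{EGA}. It has dimension at least $d+2$, and $\pi^{-1}(\Sigma)$ is defined in its spectrum by the $d$ equations $y_i\ot1=1\ot y_i$. Grothendieck's theorem \cite[XIII, 2.1]{SGA2} says that, in a complete local domain, a subscheme defined by at most $\dim-2$ equations has connected punctured spectrum. Hence $\bigcup_g gS^\circ$ is connected. The inertia group along $gS^\circ$ is $gHg^{-1}$, so $H$ is normal.

Thus $X/H\to Y$ is unramified over $\Sigma^\circ$. If $H\ne G$, this cover is ramified at the closed point, hence over a hypersurface of $Y$, by purity of the branch locus. But every hypersurface meets $\Sigma^\circ$. So $H=G$. Then $\pi^{-1}(\Sigma)=S$ as sets, which gives the last assertion.
\end{proof}

\begin{lemma}\label{split}
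In the local situation, assume that $\pi$ is simple on $X^\circ$, that $G=\prod G_i$, and that the inertia group of each prime divisor lies in one factor. Put $X_i=X/\prod_{j\ne i}G_j$. Then $X_i\to Y$ is simple on $X_i^\circ$. If every $X_i\to Y$ is simple at the closed point, then so is $\pi$.
\end{lemma}

\begin{proof}
Let $x\in X^\circ$. By Lemma \ref{basic}(ii), every pseudo-reflection of $V_x$ lies in one factor. Hence $G_x=\prod(G_x\cap G_i)$, and each $G_x\cap G_i$ is generated by pseudo-reflections. The first claim follows from Lemma \ref{basic}(iii).

If all $X_i$ are simple, their fibre product $X'$ is flat over $Y$. Over a point of codimension one at most one $X_i$ is ramified, so $X'$ is regular there. Thus $X'$ is normal, and the finite birational map $X\to X'$ is an isomorphism. At the closed point the representation of $G$ is then the direct sum of the reflection representations of the $G_i$.
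\end{proof}

The following proposition is the main step.

\begin{prop}\label{irr}
In the local situation, assume that $\pi$ is simple on $X^\circ$. Assume that some $s\in X^\circ$ has $G_s=G$, with $V=V_s$ irreducible of dimension at most $d-3$. Then $\pi$ is simple at the closed point.
\end{prop}

\begin{proof}
\emph{Restriction to the fixed locus.} Let $S=\spec T$ be a reduced irreducible component of the fixed locus of $G$ through $s$. By Lemma \ref{basic}(i), $\dim S\ge3$. Let $B=C\ot_AT$, and let $I$ be the kernel of the natural map $B\to T$. Let
\[
\sH=\bigoplus_j\sH_j=\CC[V]/(f_1,\dots,f_{\dim V})
\]
be the coinvariant algebra.

Apply Lemma \ref{eq} to the local ring of $X$ at $s$. The image of $V^*$ in $T_s$ is zero, because $G$ acts trivially on $T$ and $V^G=0$. So the $a_i$ vanish in $T_s$, and $B_s\cong\sH\ot T_s$ equivariantly, with $I_s$ corresponding to the part of positive degree. The same holds at every point of $S^\circ$, and comparison at the generic point shows that the representation is always $V$.

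As $V$ is irreducible, on $S^\circ$ we have $I/I^2=V^*\ot\sL$ for a line bundle $\sL$. By the local description, the surjection $\operatorname{Sym}(I/I^2)\to\operatorname{gr}_IB$ induces an equivariant isomorphism of sheaves of algebras
\begin{equation}\label{gr}
\operatorname{gr}_IB\cong\bigoplus_j\sH_j\ot\sL^{\ot j}\qquad\text{on }S^\circ .
\end{equation}
The module $C$ is locally free on $Y^\circ$, and its determinant is trivial since $A$ is factorial. Taking determinants in \eqref{gr} gives $\sL^{\ot c}\cong\Oh_{S^\circ}$, with $c=\sum j\dim\sH_j>0$.

\emph{Flatness.} Take a quotient domain of $T$ of dimension $3$. On its punctured spectrum choose a non-zero rational section of $\sL$; its $c$-th power is a rational function. Adjoin a $c$-th root of this function and normalize. We obtain a complete local domain $T'$ of dimension $3$, finite over $T$, on whose punctured spectrum $\sL$ becomes trivial.

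By Hochster and Huneke \cite{HH}, a Noetherian local ring containing a field has a big Cohen--Macaulay algebra. So there is a $T'$-algebra $M$, with $M\ne\mm M$, on which a system of parameters of $T'$ is a regular sequence. Completion preserves these properties \cite[8.5.3]{BH}, so we may assume $M$ to be $\mm$-adically complete. Then $H^i_\mm(M)=0$ for $i\le2$ and $H^3_\mm(M)\ne0$. In particular
\[
H^0(Y^\circ,\widetilde M)=M,\qquad H^1(Y^\circ,\widetilde M)=0 .
\]
We have $C\ot_AM=B\ot_TM$. The pieces in \eqref{gr} are locally free on $S^\circ$, so on $Y^\circ$ the sheaf $\widetilde C\ot\widetilde M$ has a finite multiplicative filtration with graded algebra $\sH\ot\widetilde M$. Hence every term of the filtration has vanishing $H^1$. Since $C$ is normal, it is a reflexive $A$-module. By Proposition \ref{free} it is free.

\emph{Simplicity.} As $C$ is free, $H^0(Y^\circ,\widetilde C\ot\widetilde M)=C\ot_AM$. By the vanishing of $H^1$ just proved, this algebra has a finite $G$-stable filtration with graded algebra $\sH\ot M$. It is therefore generated over $M$ by an equivariant image of $\sH_1=V^*$. Let $k'$ be a residue field of $M/\mm M$. Then the local $k'$-algebra $(C/\mm C)\ot_kk'$ is generated by an image of $V^*$, so its cotangent space is a quotient of $V^*\ot k'$. This space is non-zero and $V$ is irreducible. Hence the representation at the closed point is $V$.
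\end{proof}

\begin{prop}\label{local}
In the local situation, assume that $\pi$ is simple on $X^\circ$. Assume that for all $x\in X^\circ$ we have $\dim V_x\le d-2$, with strict inequality when $V_x$ is irreducible. Then $\pi$ is simple at the closed point.
\end{prop}

\begin{proof}
Choose $s\in X^\circ$ with $|G_s|$ maximal, and let $S$ be a component through $s$ of the fixed locus of $G_s$. The inertia group is constant on $S^\circ$, and $\dim S\ge2$. By Lemma \ref{fixed}, $G_s=G$ and every prime divisor meets $S^\circ$. As in the previous proof, the representation $V=V_s$ is constant along $S^\circ$.

Decompose $V=\bigoplus V_i$ and $G=\prod G_i$ into irreducible factors. By Lemma \ref{basic}(ii), the inertia group of each prime divisor lies in one factor, so Lemma \ref{split} applies. At the image of $s$, the cover $X_i\to Y$ has inertia group $G_i$ and representation $V_i$. Since $\dim V_i\le d-3$, Proposition \ref{irr} shows that $X_i\to Y$ is simple at the closed point. Hence so is $\pi$.
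\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x$ is a non-simple point of minimal codimension $d$. Let $A$ be the completion of the strict henselization of $\Oh_{Y,\pi(x)}$. By excellence $X\times_Y\spec A$ is normal. A connected component whose closed point lies over $x$ is a $G_x$-cover as in the local situation. It is simple off the closed point, by minimality of $d$. Since $d\ge r(G)+3$, this contradicts Proposition \ref{local}.
\end{proof}

\subsection{Dihedral groups}

The number $r(D_n)$ is unbounded, because of the cyclic subgroups. Nevertheless a uniform bound holds.

A dihedral group is a non-trivial direct product only as $D_m\times\ZZ/2$ with $m$ odd. A faithful irreducible representation of $D_m$, $m\ge3$, is the standard one for a suitable choice of generators. Hence a simple point of a $D_n$-cover has one of the following inertia groups and local equations:
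\begin{itemize}
\item[(I)] a cyclic group, and $w_i^{m_i}=b_i$ with the $m_i$ pairwise coprime;
\item[(II)] $D_m$ with $m\ge2$, and $uv=F$, $u^m+v^m=2a$;
\item[(III)] $D_m\times\langle\sigma^{n/2}\rangle$ with $m\ge3$ odd, and $uv=F$, $u^m+v^m=2a$, $w^2=b$.
\end{itemize}

\begin{lemma}\label{two}
In the local situation, let $G=D_m$ with $m\ge2$, let $d\ge3$, and let $\pi$ be simple on $X^\circ$. Then the points of type {\rm(I)} in $X^\circ$ have inertia groups of order at most $2$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{basic}(ii), a rotation $\rho$ of order greater than $2$ fixes a divisor $D$ pointwise. By purity, the double cover $X/\langle\sigma\rangle\to Y$ is branched along a divisor, which meets $\pi(D)$ in $Y^\circ$. At a point of $D$ over the intersection the inertia group contains $\rho$ and an element outside $\langle\sigma\rangle$. So this point has type (II) or (III), and $\rho$ is a pseudo-reflection there. But in these types all pseudo-reflections have order $2$.
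\end{proof}

\begin{theo}[Structure of $D_n$-covers]\label{dihedral}
Let $Y$ be a smooth variety and $\pi\colon X\to Y$ a $D_n$-cover. Assume that at every point of codimension at most $4$ the variety $X$ is smooth, or more generally $\pi$ is simple. Then $\pi$ is flat, and \'etale locally at every point it is given by the equations {\rm(I)}, {\rm(II)} or {\rm(III)}.
\end{theo}

\begin{proof}
As for Theorem \ref{main}, we reduce to the local situation, with $d\ge5$, with $\pi$ simple on $X^\circ$, and with $G$ dihedral or cyclic.

If $G$ is dihedral, Lemma \ref{two} gives $\dim V_x\le3$ on $X^\circ$, with equality only in the reducible type (III). So Proposition \ref{local} applies.

Let $G$ be cyclic. Any two hypersurfaces of $Y$ meet in $Y^\circ$. By Lemma \ref{basic}(ii), the inertia groups of two prime divisors are therefore equal or intersect trivially. In the second case their orders are coprime. By purity these groups generate $G$, which is thus the direct product of the distinct ones. By Lemma \ref{split} we may assume that every non-trivial one equals $G$. Then $\dim V_x\le1$ on $X^\circ$, and Proposition \ref{local} applies again.
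\end{proof}

Since the sheaves $q_*\sF_i$ of \cite{CP} are direct summands of $\pi_*\Oh_X$, they are all locally free under the hypothesis of Theorem \ref{dihedral}.

\section{Dihedral covers of projective spaces}

\begin{theo}\label{proj}
Let $\pi\colon X\to\PP^d$ be a connected $D_n$-cover, $n\ge3$. Assume one of the following:
\begin{itemize}
\item[(i)] $d\ge4$ and $X$ is smooth in codimension $4$;
\item[(ii)] $d=3$, $X$ is smooth and $n\ne3,6$.
\end{itemize}
Then either $X$ is given globally by \eqref{sde}, or $n=2m$ with $m$ odd and $X$ is the fibre product of a $D_m$-cover of this form and a double cover.
\end{theo}

\begin{proof}
Let $h$ be the pull-back of the hyperplane class. The cone $\spec\bigoplus_{t\ge0}H^0(X,th)$ is a $D_n$-cover of $\mathbb A^{d+1}$, and its vertex has inertia group $D_n$. Off the vertex it is a base change of $\pi$. It suffices to show that the cone is simple at the vertex. Indeed the vertex then has type (II) or (III), and in the proof of Lemma \ref{eq} we can choose homogeneous lifts and use the graded Nakayama lemma. In case (i) we conclude by Theorem \ref{dihedral}.

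Assume (ii). We apply the lemmas of Section 5 to the completed cone.

\smallskip\noindent{\bf 1.} \emph{Reduction to the case without points of type} (III). Suppose that $x$ has type (III), with group $D_m\times\langle\iota\rangle$, where $\iota=\sigma^{n/2}$. The component $S$ through $x$ of the fixed locus of $D_m$ is a smooth curve with generic inertia group $D_m$. Each of its points thus has type (II) with group $D_m$, or type (III) with the same two factors as $x$. Lemma \ref{fixed}, applied to the image of $S$ in $X/\langle\iota\rangle$, gives $D_n=D_m\times\langle\iota\rangle$.

So $S$ is $D_n$-stable and meets every divisor. Hence the inertia group of each prime divisor lies in one factor. By Lemma \ref{split} it suffices to treat $X/\langle\iota\rangle$, as double covers are always simple. This quotient is smooth, because the proof of that lemma shows that $\iota$ is a pseudo-reflection at each of its fixed points. It has no points of type (III), since $m$ is odd, and $m\ge5$ since $n\ne6$.

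\smallskip\noindent{\bf 2.} \emph{The ramification locus.} Now $n\ge4$ and there are no points of type (III). A point of type (II) lies on a complete curve with constant inertia group, so it is fixed by $D_n$, by Lemma \ref{fixed}. Such points exist, for otherwise Lemmas \ref{two} and \ref{fixed} would give $|D_n|\le2$. They form a smooth curve $S$, and every divisor meets each component of $S$. As fixed loci are smooth, the ramification divisor consists of $n$ smooth irreducible surfaces $R_1,\dots,R_n$, one for each $\sigma^i\tau$, all containing $S$.

Let $\{\beta=0\}$ be the reduced branch divisor, and write its degree as $2n\ell$ with $\ell\in\mathbb Q$. It is smooth outside $\pi(S)$. The double cover $X/\langle\sigma\rangle$ has equation $z^2=\beta$, and the divisor of $z$ on $X$ is $\sum R_i\sim n\ell h$.

Along a component $S'$ of $S$, the normal bundle in $X$ is the tensor product of an irreducible representation and a line bundle $L$. So $N_{S'/R_i}\cong L\cong\Oh(R_i)|_{S'}$, and $\deg L=\ell\,h\cdot S'>0$. By the Hodge index theorem on $R_i$, the curve $S$ is connected. On each $R_i$ we have
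\begin{equation}\label{S2}
S^2=\ell\,h\cdot S .
\end{equation}
After changing the generator $\sigma$, near each point of $S$ there are coordinates $u,v,y$ with $\sigma^*u=\zeta u$ and $\sigma^*v=\zeta^{-1}v$. In them $\pi$ is given by $(uv,(u^n+v^n)/2,y)$, and the $R_i$ by $v=\omega u$ with $\omega^n=1$.

\smallskip\noindent{\bf 3.} \emph{Chern classes.} Let $U\subset\pi_*\Oh_X$ be the $\zeta$-eigensheaf of $\sigma^*$, a bundle of rank two. The group $\langle\sigma\rangle$ acts freely off $S$. Hence the map $s\wedge s'\mapsto s\,\tau^*s'-s'\tau^*s$ identifies $\det U$ with $z\,\Oh(-n\ell)$ in codimension one, and so $c_1(U)=-n\ell$. Write $c_2(U)=(n-1)\nu\ell^2$ with $\nu\in\mathbb Q$.

Let $R$ be any of the $R_i$. Near $\pi(S)$ the bundle $U$ has basis $u,v^{n-1}$, so evaluation is a surjection $\pi^*U|_R\to\Oh_R(-S)$. Thus $c_2(U)h^2=(n\ell h-S)\cdot S$ on $R$. With \eqref{S2} this gives
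\begin{equation}\label{num}
h\cdot S=\nu\ell\,h^2,\qquad S^2=\nu\ell^2h^2\qquad\text{on }R.
\end{equation}

\smallskip\noindent{\bf 4.} \emph{Instability.} Near $\pi(S)$, the function $\beta$ is a unit times $a^2-F^n$, in local coordinates $F,a,y$. On $R$ its partial derivatives thus generate the ideal $(a,F^{n-1})=(u^n)$. Off $S$ they have no common zero on $R$. So $(2n\ell-1)h-nS$ is base point free, and $2\ell h-S$ is ample on $R$. By \eqref{num} its square is $(4-3\nu)\ell^2h^2$. Hence $\nu<4/3$, and
\[
c_1(U)^2-4c_2(U)>\tfrac13(n-4)(3n-4)\ell^2\ge0 .
\]
A slope semistable bundle of rank two satisfies Bogomolov's inequality $c_1^2\le4c_2$ \cite[Theorem 7.3.1]{HL}. So there is an integer $e<n\ell/2$ and a section $s\in H^0(U(e))$ vanishing in codimension at least two. We have $e>0$, since $s\in H^0(X,eh)$ is not $\sigma$-invariant. Put $t=e/\ell$. From $c_2(U(e))\ge0$ we get
\[
(n-1)\nu\ge t(n-t).
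\]
As $e<n\ell$, we can choose $R$ on which $s$ does not vanish identically. Then $eh-S$ is effective on $R$, so $(eh-S)\cdot(2\ell h-S)\ge0$. By \eqref{num} this reads
\[
2t\ge\nu(1+t).
\]
The two inequalities give $2(n-1)\ge(n-t)(1+t)$, that is, $(t-1)(t-n+2)\ge0$. Since $t<n/2\le n-2$, we conclude that $e\le\ell$.

\smallskip\noindent{\bf 5.} \emph{The equations.} Put $s'=\tau^*s$. The section $s^n-s'^n$ is non-zero, as $s/s'$ is not $\sigma$-invariant, and it is divisible by $z$. Hence $e=\ell$, and $s^n-s'^n$ is a constant multiple of $z$. So the forms $F=ss'$ and $a=(s^n+s'^n)/2$ on $\PP^3$ have $a^2-F^n$ proportional to $\beta$, which is reduced. The scheme defined by \eqref{sde} is then Cohen--Macaulay and regular in codimension one, hence normal. The equivariant map $(s,s')$ from $X$ to it is finite and birational, so it is an isomorphism.
\end{proof}

\section{Examples}

\begin{example}\label{segre}
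\emph{The bound in Theorem \ref{main}.} A reflection group of rank $r$ contains $r$ pseudo-reflections with independent hyperplanes, and none of these lies in the group generated by the others. By Whiston's theorem \cite{Whi}, a subset of $\mathfrak S_k$ with the latter property has at most $k-1$ elements. Hence $r(\mathfrak S_k)=k-1$.

For $k\ge3$ consider the cone over $(\PP^1)^k\to\PP^k$. It is an $\mathfrak S_k$-cover of $\mathbb A^{k+1}$, smooth in codimension $k=r(\mathfrak S_k)+1$. At the vertex its embedding dimension is $2^k$, while at a simple point it is at most $(k+1)+(k-1)<2^k$. So the vertex is not simple.
\end{example}

\begin{example}
\emph{The bound in Theorem \ref{dihedral}.} Let $E$ be a rank two bundle on $\PP^3$ which does not split, for instance a null correlation bundle. For $t\gg0$ the rank four bundle $S^3E(t)$ is globally generated, so a general section $f$ vanishes nowhere. Let $X$ be the pull-back along $f$ of the $\mathfrak S_3$-cover
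\[
\PP(E)\times_{\PP^3}\PP(E)\times_{\PP^3}\PP(E)\to\PP(S^3E).
\]
By generic smoothness, $X$ is smooth. Its quotient by a transposition is the relative cubic defined by $f$ in $\PP(E)$. The direct image of the structure sheaf of this cubic is $\Oh\oplus E(c)$ for some $c$. Hence $\pi_*\Oh_X$ is not a sum of line bundles.

The cone over $X$ is thus a $D_3$-cover of $\mathbb A^4$ which is smooth in codimension $3$ and is not flat. When $3$ divides $n$, the induced $D_n$-cover, a disjoint union of $n/3$ copies of it, has the same properties.
\end{example}

\begin{example}
\emph{The exceptions in Theorem \ref{proj}.} By Example \ref{segre}, the $D_3$-cover $(\PP^1)^3\to\PP^3$ is not of the form \eqref{sde}. Its fibre product with a general double cover is a smooth $D_6$-cover. It is not among the covers in Theorem \ref{proj}, since for those the quotient by $\sigma^3$ is of the form \eqref{sde}.
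\end{example}

\end{document}
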